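\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PJ}{\mathbb{P}_J}
\newcommand{\HJ}{\mathcal{H}_J}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}[1]{H^{#1}_{(0)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{A short proof of local controllability with simultaneous estimates for the bilinear 1D Schrödinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
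We study the Schrödinger equation on an interval, with Dirichlet conditions and one bilinear control. Bournissou proved that it is locally controllable in projection near the ground state, in any time, by a single control map which satisfies estimates in a whole range of positive and negative Sobolev norms. We give a short and self-contained proof of this theorem, under weaker assumptions. The moment problem is solved by an explicit formula, without Ingham-type inequalities. The state and the control are then obtained together, by inverting one quadratic map.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{The controlled system}
Given times $0\le T_0<T$ and a dipolar moment $\mu:(0,1)\to\R$, we are interested in the system
\begin{equation}\label{eq:S}
\left\{
\begin{array}{ll}
i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi, & (t,x)\in(T_0,T)\times(0,1),\\
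\psi(t,0)=\psi(t,1)=0, & t\in(T_0,T),\\
\psi(T_0)=\psi_0.
\end{array}
\right.
\end{equation}
It models a particle in a box, driven by an electric field of real amplitude $u$. When $\mu$ is bounded and $u\in L^2(T_0,T)$, the control term is a bounded perturbation of the free equation. Thus \eqref{eq:S} has a unique mild solution in $C^0([T_0,T],L^2(0,1))$, and its $L^2$-norm is constant in time.

\subsection{Functional setting}
We follow the notation of \cite{Bou21}. The scalar product of $L^2((0,1),\C)$ is linear in its first argument, and $\Sph$ is the unit sphere. The Dirichlet Laplacian $A=-\partial_x^2$ has eigenvalues $\lambda_j=(j\pi)^2$ and eigenfunctions $\varphi_j=\sqrt2\sin(j\pi\,\cdot)$, $j\in\N^*$. The ground state is $\psi_1(t)=e^{-i\lambda_1t}\varphi_1$. For $s\in\R$, the Hilbert spaces $h^s$ and $\Hs{s}$ are defined by the norms
\[
\|d\|_{h^s}:=\Big(\sum_{j\ge1}j^{2s}|d_j|^2\Big)^{1/2},
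\qquad
\|f\|_s:=\big\|(\langle f,\varphi_j\rangle)_{j\geq1}\big\|_{h^s}.
\]
Recall that, for $q\in\N$, the space $\Hs{2q+1}$ consists of the functions of $H^{2q+1}(0,1)$ whose derivatives of orders $0,2,\dots,2q$ vanish at $0$ and $1$, and that the two norms are equivalent on it. For $J\subset\N^*$, we write $\HJ$ for the closed complex span of $(\varphi_j)_{j\in J}$ and $\PJ$ for the orthogonal projection onto it.

The iterated primitives of a control are $u_0:=u$ and $u_{n+1}(t):=\int_{T_0}^tu_n$. Controls are measured by
\[
\|u\|_{H^m_0}:=\|u^{(m)}\|_{L^2}\quad(m\ge0,\ u\in H^m_0(T_0,T)),
\qquad
\|u\|_{H^{-n}_0}:=|u_1(T)|+\|u_n\|_{L^2}\quad(n\ge1).
\]

\subsection{Main result}
Throughout the paper, $p,k\in\N$ and $J\subset\N^*$ are fixed, and
\[
\sigma:=2p+3.
\]
For $\ell\in\N$ and $\delta>0$, let $\Omega^\ell_\delta$ be the set of pairs $(\psi_0,\psi_f)\in\Sph\times\HJ$ such that
\[
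\|\psi_0-\psi_1(T_0)\|_{\sigma+2\ell}<\delta
\quad\text{and}\quad
\|\psi_f-\PJ\psi_1(T)\|_{\sigma+2\ell}<\delta.
\]
These sets decrease with $\ell$.

\begin{thm}\label{thm:main}
Let $\mu\in H^{\sigma}((0,1),\R)$ and $c>0$ be such that
\begin{align}
&\mu^{(2n+1)}(0)=\mu^{(2n+1)}(1)=0\quad\text{for } n=0,\dots,p-1,\label{eq:bc_mu}\\
&|\langle\mu\varphi_1,\varphi_j\rangle|\ge c\,j^{-\sigma}\quad\text{for } j\in J.\label{eq:nondeg}
\end{align}
For all $0\le T_0<T$, there exist $C,\delta>0$ and a map $\Gamma:\Omega^0_\delta\to L^2((T_0,T),\R)$, vanishing at $(\psi_1(T_0),\PJ\psi_1(T))$, with the following properties. For each $\ell\in\{0,\dots,k\}$, the map $\Gamma$ is $C^1$ from $\Omega^\ell_\delta$ to $H^\ell_0((T_0,T),\R)$. Moreover, if $(\psi_0,\psi_f)\in\Omega^\ell_\delta$, the control $u:=\Gamma(\psi_0,\psi_f)$ and the solution $\psi$ of \eqref{eq:S} satisfy:
\begin{enumerate}
\item[(i)] If $1\notin J$, then $\PJ\psi(T)=\psi_f$. If $1\in J$, then $\PJ\psi(T)-\psi_f\in\R\,\psi_1(T)$, and this difference is zero whenever $\|\PJ\psi(T)\|_{L^2}=\|\psi_f\|_{L^2}$. In particular, $\psi(T)=\psi_f$ if $J=\N^*$ and $\psi_f\in\Sph$.
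\item[(ii)] $u_2(T)=\dots=u_{k+1}(T)=0$.
\item[(iii)] For every $m\in\{-(\ell+1),\dots,\ell\}$,
\[
\|u\|_{H^m_0}\le C\big(\|\psi_0-\psi_1(T_0)\|_{\sigma+2m}+\|\psi_f-\PJ\psi_1(T)\|_{\sigma+2m}\big).
\]
\end{enumerate}
\end{thm}

The case $\ell=k$ is Bournissou's theorem \cite[Theorem 1.2]{Bou21}. The cases $\ell<k$ show that the same map gives small-time local controllability in projection in each $\Hs{\sigma+2\ell}$, with controls in $H^\ell_0$. Two assumptions of \cite{Bou21}, namely $p\ge k$ and $\mu\in H^{\sigma+2k}$, are not needed.

\begin{rem}\label{rem:first}
In \cite{Bou21}, the equality $\PJ\psi(T)=\psi_f$ is stated for every $J$. When $1\in J$, it is false as written and has to be read as in (i). Indeed, the target $(1+\eps)\psi_1(T)$ is excluded by the conservation of the norm. To go from $\psi_1(T_0)$ to $\PJ\psi(T)=(1-\eps)\psi_1(T)$, one needs
\[
\sqrt{2\eps}=\|\psi(T)-\psi_1(T)\|_{L^2}\le\|\mu\|_{L^\infty}\|u\|_{L^1},
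\]
which contradicts (iii) for small $\eps$. Even targets in $\Sph$ may be out of reach when $J\ne\N^*$: for $\mu=1$ and $J=\{1\}$, the norm of $\PJ\psi(t)$ is constant. The proof in \cite{Bou21} controls the projection of $\PJ\psi(T)$ onto the tangent space of $\Sph$ at $\psi_1(T)$, which is exactly (i).
\end{rem}

The proof has three parts.
\begin{itemize}
\item In Section \ref{sec:duhamel}, we estimate the Duhamel term. The smoothing effect is a direct consequence of Bessel's inequality for vector-valued functions. Integrations by parts in time then give one bilinear estimate, valid in all the norms at once.
\item In Section \ref{sec:moment}, we write down a biorthogonal family of the form $\chi_j(t)e^{-i(\lambda_j-\lambda_1)t}$, where the $\chi_j$ and their derivatives are bounded uniformly in $j$. Differentiating the $j$-th function then costs a factor $j^2$, and this gives the simultaneous estimates.
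\item In Section \ref{sec:nonlinear}, we solve one quadratic equation for the pair formed by the control and the state. No separate well-posedness theorem in regular spaces is needed, and no end-point map has to be differentiated.
\end{itemize}
Apart from textbook facts, such as the inverse mapping theorem, no outside result is used.

\subsection{Bibliography}

\paragraph{Local exact controllability.} The first positive result for \eqref{eq:S} is due to Beauchard \cite{B05}. Beauchard and Laurent \cite{BL10} discovered the smoothing effect which reduces the problem to a moment problem and the inverse mapping theorem. We keep this strategy, as does the recent work \cite{N26} on nonlinear equations. Proposition \ref{prop:smoothing} is a form of their smoothing effect, extended to all $p$ and $k$ in \cite{Bou21}. Our proof of it is in the spirit of the admissibility criterion of Ho and Russell \cite{HR83}. Taking the state and the control as joint unknowns is a common device, see for instance \cite{FI96}.

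\paragraph{Simultaneous estimates.} The closest work is \cite{Bou21}, whose theorem was adapted to two controls by Gherdaoui \cite[Theorem 3.8]{G24}. It contains two treatments of the linearized system, and we know of no other. The first one inverts the high frequencies by a Neumann series, starting from exponentials multiplied by a fixed cutoff. It then corrects the low frequencies with an Ingham--Haraux theorem with polynomial constraints. The second one relies on the smooth controls of Ervedoza and Zuazua \cite{EZ10}. Here the cutoff depends on the frequency, so that biorthogonality is exact and neither correction is needed. We take three ideas from \cite{Bou21}: writing the control as a derivative of order $k+1$ plus a term for the first moment, integrating by parts against the primitives of $u$, and absorbing the quadratic term at the end.

\paragraph{Biorthogonal families.} The construction of compactly supported functions whose Fourier transforms have prescribed zeros is classical, see Luxemburg and Korevaar \cite{LK71}. So are infinite products of cosines, that is, infinite convolutions of two-point measures, which serve as mollifiers in the moment method (see \cite{CMV17}). Removing a frequency by averaging translates is the idea of Haraux's lemma \cite{H89}. Explicit biorthogonal families for the Schrödinger equation were built with entire functions by Tenenbaum and Tucsnak \cite{TT07}. Lemma \ref{lem:biorth} arranges these classical devices so as to obtain bounds that are uniform in the frequency.

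\section{Estimates on the Duhamel term}\label{sec:duhamel}

After a time translation and a change of phase, we may assume that $T_0=0$. From now on, $\mu$ is as in Theorem \ref{thm:main}, and constants may depend on $T,p,k,\mu,c$. We set
\[
\Lambda:=A-\lambda_1,\qquad \omega_j:=\lambda_j-\lambda_1=\pi^2(j^2-1).
\]
The $\omega_j$ are distinct integer multiples of $\pi^2$. Hence the functions $e^{i\omega_jt}$ are orthogonal on $(0,T')$, where $T'\ge T$ is a multiple of $2/\pi$. By the Pythagorean theorem and Bessel's inequality,
\begin{equation}\label{eq:bessel}
\Big\|\sum_jc_je^{-i\omega_jt}\Big\|_{L^2(0,T)}^2\le T'\sum_j|c_j|^2,
\qquad
\sum_j\Big\|\int_0^Te^{i\omega_jt}f(t)\,dt\Big\|_H^2\le T'\|f\|^2_{L^2((0,T),H)}.
\end{equation}
Here $H$ is any separable Hilbert space: apply the scalar inequality to each coordinate of $f$ in an orthonormal basis.

\subsection{Smoothing effect}

\begin{lem}\label{lem:mu}
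Multiplication by $\mu$ is bounded on $\Hs{\sigma-2}$. Moreover,
\begin{equation}\label{eq:decay}
|\langle\mu f,\varphi_j\rangle|\le Cj^{-\sigma}\|f\|_\sigma\qquad\text{for all } f\in\Hs{\sigma},\ j\in\N^*.
\end{equation}
\end{lem}

\begin{proof}
Let $f\in\Hs{2p+1}$ and $r\le p$. In each term $\mu^{(n)}f^{(2r-n)}$ of the Leibniz expansion of $(\mu f)^{(2r)}$, one factor vanishes at $0$ and $1$: the second if $n$ is even, and the first if $n$ is odd, by \eqref{eq:bc_mu}. Since $H^{2p+1}$ is an algebra, the first claim follows.

If $f\in\Hs{\sigma}$, these boundary conditions allow $2p+2$ integrations by parts without boundary terms:
\[
\langle\mu f,\varphi_j\rangle=(-\lambda_j)^{-(p+1)}\langle(\mu f)^{(2p+2)},\varphi_j\rangle .
\]
One more integration by parts gives $|\langle g,\varphi_j\rangle|\le Cj^{-1}\|g\|_{H^1}$ for $g\in H^1(0,1)$. Taking $g=(\mu f)^{(2p+2)}$ proves \eqref{eq:decay}.
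\end{proof}

For $f\in L^1((0,T),\Hs{\sigma-2})$, we can thus define, in $\Hs{\sigma-2}$,
\[
Sf:=\int_0^Te^{i\Lambda t}\mu f(t)\,dt,
\qquad
Kf(t):=\int_0^te^{-i\Lambda(t-\tau)}\mu f(\tau)\,d\tau,
\]
and we have
\begin{equation}\label{eq:trivial}
\|Sf\|_{\sigma-2}\le C\|f\|_{L^1((0,T),\Hs{\sigma-2})}.
\end{equation}
For $0\le\ell\le k$, states and controls will be taken in the Banach spaces
\begin{align*}
Z_\ell&:=C^\ell([0,T],\Hs{\sigma})\cap H^{\ell+1}((0,T),\Hs{\sigma-2}),\\
U_\ell&:=\{u\in H^\ell_0((0,T),\R)\,;\ u_2(T)=\dots=u_{k+1}(T)=0\}.
\end{align*}

\begin{prop}\label{prop:smoothing}
We have
\begin{equation}\label{eq:smoothing}
\|Sf\|_\sigma\le C\|f\|_{L^2((0,T),\Hs{\sigma})},
\end{equation}
and $K$ is bounded from $H^\ell_0((0,T),\Hs{\sigma})$ to $Z_\ell$ for $0\le\ell\le k$.
\end{prop}

\begin{proof}
We move the time integral inside the scalar product, and use \eqref{eq:decay}, then \eqref{eq:bessel}:
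\[
\|Sf\|_\sigma^2=\sum_jj^{2\sigma}\Big|\Big\langle\mu\int_0^Te^{i\omega_jt}f(t)\,dt,\varphi_j\Big\rangle\Big|^2
\le C\sum_j\Big\|\int_0^Te^{i\omega_jt}f(t)\,dt\Big\|_\sigma^2
\le C\|f\|^2_{L^2((0,T),\Hs{\sigma})}.
\]
Since $Kf(t)=e^{-i\Lambda t}S(\mathbf 1_{(0,t)}f)$, it follows that $K$ is bounded from $L^2((0,T),\Hs{\sigma})$ to $C^0([0,T],\Hs{\sigma})$. The equation $(Kf)'=-i\Lambda Kf+\mu f$ and Lemma \ref{lem:mu} complete the case $\ell=0$. Finally, $Kf(t)=\int_0^te^{-i\Lambda\tau}\mu f(t-\tau)\,d\tau$ is a convolution in time. So, for $f\in H^\ell_0((0,T),\Hs{\sigma})$ and $r\le\ell$, we have $(Kf)^{(r)}=K(f^{(r)})$, and the case $\ell=0$ applies to $f^{(r)}$.
\end{proof}

\subsection{A bilinear estimate in all the norms}

\begin{prop}\label{prop:bilinear}
Let $0\le\ell\le k$, $u\in U_\ell$ and $z\in Z_\ell$. Then
\[
\|S(uz)\|_{\sigma+2m}\le C\|u\|_{H^m_0}\|z\|_{Z_\ell},\qquad m=-(\ell+1),\dots,\ell.
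\]
\end{prop}

\begin{proof}
The integrations by parts below are performed on each coefficient $\langle\,\cdot\,,\varphi_j\rangle$.

\medskip\noindent\emph{Step 1: $m\ge0$.} Since $uz\in H^m_0((0,T),\Hs{\sigma})$, we have $(-i\Lambda)^mS(uz)=S\big((uz)^{(m)}\big)$. Moreover $\|f\|_{\sigma+2m}\le C(\|f\|_\sigma+\|\Lambda^mf\|_\sigma)$. The estimate follows from \eqref{eq:smoothing}, Leibniz's formula and Poincaré's inequality.

\medskip\noindent\emph{Step 2: $m=-n$ with $1\le n\le\ell+1$.} We integrate by parts $n$ times in the other direction. All the primitives of $u$ vanish at $0$, and $u_2,\dots,u_n$ vanish at $T$. Hence
\[
S(uz)=u_1(T)\,e^{i\Lambda T}\mu z(T)+(-1)^n\sum_{r=0}^n\binom nr(i\Lambda)^{n-r}S\big(u_nz^{(r)}\big).
\]
We bound each term in $\Hs{\sigma-2n}$. As $n\ge1$, the first one is at most $C|u_1(T)|\,\|z\|_{Z_\ell}$, by Lemma \ref{lem:mu}. The term of index $r$ is at most $C\|S(u_nz^{(r)})\|_{\sigma-2r}$, and this is at most $C\|u_n\|_{L^2}\|z\|_{Z_\ell}$. Indeed, for $r\le\ell$, we use \eqref{eq:smoothing} and $z^{(r)}\in C^0([0,T],\Hs{\sigma})$. For $r=\ell+1$, we use \eqref{eq:trivial} and $z^{(r)}\in L^2((0,T),\Hs{\sigma-2})$.
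\end{proof}

\section{Explicit solution of the moment problem}\label{sec:moment}

In this section, functions on $(0,T)$ are extended by zero, and $\widehat f(\omega):=\int f(t)e^{i\omega t}\,dt$. Thus $\widehat{f'}(\omega)=-i\omega\widehat f(\omega)$.

\subsection{A biorthogonal family}

\begin{lem}\label{lem:biorth}
There exist functions $\xi_j\in C_c^\infty((0,T),\C)$, $j\in\N^*$, such that
\begin{equation}\label{eq:biorth}
\widehat{\xi_j}(\omega_j)=1,\qquad \widehat{\xi_j}=0\ \text{ on }\ \{\pm\omega_l\,;\ l\in\N^*\}\setminus\{\omega_j\},
\end{equation}
and such that, for every $r\in\N$ and every finitely supported sequence $(c_j)$,
\begin{equation}\label{eq:synthesis}
\Big\|\sum_jc_j\xi_j^{(r)}\Big\|_{L^2(0,T)}\le C_r\|(c_j)\|_{h^{2r}}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Construction.} Fix $\rho\in C_c^\infty(0,T/2)$ with $\int\rho=1$, and an integer $N\ge8/(\pi T)$. Given $j$, split the nonzero numbers of the form $\pm\omega_l-\omega_j$ into a set $F_j$, for $|l-j|\le N$, and a set $G_j$, for $|l-j|>N$. The set $F_j$ has at most $4N+2$ elements, all of modulus at least $\pi^2$. Since $|\pm\omega_l-\omega_j|\ge|\omega_l-\omega_j|\ge\pi^2(l-j)^2$, we also have
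\[
\sum_{a\in G_j}\frac{\pi}{|a|}\le\frac4\pi\sum_{n>N}\frac1{n^2}\le\frac{4}{\pi N}\le\frac T2.
\]
Let $\nu_j$ be the law of $\sum_{a\in G_j}\eps_a\pi/|a|$, where the $\eps_a$ are independent and uniform in $\{0,1\}$. It is a probability measure on $[0,T/2]$. Define
\[
\chi_j:=\nu_j*\prod_{a\in F_j}\Big(1+\frac{\partial_t}{ia}\Big)\rho,
\qquad
\xi_j(t):=e^{-i\omega_jt}\chi_j(t).
\]
Then $\chi_j\in C_c^\infty(0,T)$ and
\[
\widehat{\chi_j}(\omega)=\widehat\rho(\omega)\prod_{a\in F_j}\Big(1-\frac\omega a\Big)\prod_{a\in G_j}\frac{1+e^{i\pi\omega/|a|}}2 .
\]
This equals $1$ at $\omega=0$, and the factor of index $a$ vanishes at $\omega=a$. As $\widehat{\xi_j}(\omega)=\widehat{\chi_j}(\omega-\omega_j)$, we get \eqref{eq:biorth}.

\medskip\noindent\emph{Step 2: Estimate.} Convolution with a probability measure does not increase uniform norms. So $\|\chi_j\|_{C^r}\le C\|\rho\|_{C^{r+4N+2}}$ for every $r$, with $C$ independent of $j$. It follows that
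\[
\xi_j^{(r)}=j^{2r}e^{-i\omega_jt}\theta_j,\qquad\text{where}\quad\theta_j:=j^{-2r}(\partial_t-i\omega_j)^r\chi_j
\]
satisfies $\theta_j(0)=0$ and $\sup_j\|\theta_j'\|_{L^\infty}<\infty$. Writing $\theta_j(t)=\int_0^t\theta_j'(s)\,ds$, we obtain
\[
\Big|\sum_jc_j\xi_j^{(r)}(t)\Big|\le\int_0^T\Big|\sum_jj^{2r}c_j\,\theta_j'(s)\,e^{-i\omega_jt}\Big|\,ds.
\]
Take the $L^2$-norm in $t$. Minkowski's inequality and the first bound in \eqref{eq:bessel}, applied for each $s$, give \eqref{eq:synthesis}.
\end{proof}

\subsection{Solution with simultaneous estimates}

\begin{prop}\label{prop:moment}
There exists an $\R$-linear map $\M:\{d\in h^0\,;\ d_1\in\R\}\to U_0$ such that $\widehat{\M d}(\omega_j)=d_j$ for all $j\in\N^*$. Moreover, if $0\le\ell\le k$ and $d\in h^{2\ell}$, then $\M d\in U_\ell$ and
\begin{equation}\label{eq:moment_est}
\|\M d\|_{H^m_0}\le C\|d\|_{h^{2m}},\qquad m=-(k+1),\dots,\ell.
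\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The first moment.} Let $g:=\re\xi_1$ and $w:=g+\sum_{r=1}^k\alpha_rg^{(r)}$, with $\alpha_r\in\R$. By \eqref{eq:biorth} and $\omega_1=0$, we have $\widehat w(\omega_1)=1$ and $\widehat w(\omega_j)=0$ for $j\ge2$, whatever the $\alpha_r$. The integral $\int_0^T\frac{(T-t)^q}{q!}g^{(r)}(t)\,dt$ equals $1$ for $r=q$ and $0$ for $r>q$. Hence the conditions
\[
w_{q+1}(T)=\int_0^T\frac{(T-t)^q}{q!}\,w(t)\,dt=0,\qquad q=1,\dots,k,
\]
form a triangular system in $(\alpha_r)$ with unit diagonal. Solving it gives $w\in U_k$.

\medskip\noindent\emph{Step 2: The formula.} For a finitely supported $d$ with $d_1\in\R$, set
\[
\M d:=d_1w+v^{(k+1)},\qquad v:=2\re\sum_{j\ge2}\frac{d_j}{(-i\omega_j)^{k+1}}\,\xi_j\ \in C_c^\infty((0,T),\R).
\]
For $j\ge2$, \eqref{eq:biorth} shows that the conjugate function $\overline{\xi_j}$ has zero moments at all the $\omega_l$. Therefore $\widehat{\M d}(\omega_l)=d_l$ for all $l\geq 1$. The first $k+1$ primitives of $v^{(k+1)}$ are $v^{(k)},\dots,v$, and they vanish at $T$. Thus $\M d\in U_k$. For the same reason, and by \eqref{eq:synthesis} and $\omega_j\ge j^2$ for $j\ge2$,
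\[
\|v^{(k+1)}\|_{H^m_0}=\|v^{(k+1+m)}\|_{L^2}\le C\|d\|_{h^{2m}},\qquad m=-(k+1),\dots,k.
\]
Since $|d_1|\le\|d\|_{h^{2m}}$, this proves \eqref{eq:moment_est}. We conclude by density of the finitely supported sequences in each $h^{2\ell}$.
\end{proof}

\section{Nonlinear control in projection}\label{sec:nonlinear}

\subsection{Control of the linearized system}

Consider the $\R$-linear projection
\[
Qf:=\PJ f-\re\langle\PJ f,\varphi_1\rangle\,\varphi_1 ,
\]
which is simply $\PJ$ when $1\notin J$. For $f\in\Hs{\sigma}$, define
\[
Lf:=\M d,\qquad\text{where}\quad d_j:=\frac{\langle Qf,\varphi_j\rangle}{i\langle\mu\varphi_1,\varphi_j\rangle}\ \text{ if } j\in J,\quad d_j:=0\ \text{ otherwise}.
\]
The number $d_1$ is real, and $\|d\|_{h^{2m}}\le c^{-1}\|f\|_{\sigma+2m}$ by \eqref{eq:nondeg}. Moreover, for any control $u$, we have $\langle S(u\varphi_1),\varphi_j\rangle=\langle\mu\varphi_1,\varphi_j\rangle\,\widehat u(\omega_j)$. By Proposition \ref{prop:moment}, $L$ is therefore a bounded $\R$-linear map from $\Hs{\sigma+2\ell}$ to $U_\ell$ for $0\le\ell\le k$, and
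\begin{equation}\label{eq:L}
iS\big((Lf)\varphi_1\big)=Qf,
\qquad
\|Lf\|_{H^m_0}\le C\|f\|_{\sigma+2m}\quad\text{for } m=-(k+1),\dots,\ell.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\emph{Step 1: A quadratic equation.} Set
\[
a:=\psi_0-\varphi_1,\qquad b:=e^{iAT}\big(\psi_f-\PJ\psi_1(T)\big),\qquad \psi(t)=e^{-i\lambda_1t}\big(\varphi_1+z(t)\big).
\]
By Duhamel's formula, $\psi$ solves \eqref{eq:S} if and only if
\begin{equation}\label{eq:z}
z=e^{-i\Lambda t}a+iK(u\varphi_1)+iK(uz),
\end{equation}
and in that case
\begin{equation}\label{eq:final}
e^{iAT}\psi(T)-\varphi_1=a+iS(u\varphi_1)+iS(uz).
\end{equation}
We look for a control such that
\begin{equation}\label{eq:u}
u=L\big(b-a-iS(uz)\big).
\end{equation}
Together, \eqref{eq:u} and \eqref{eq:z} read $\Phi(u,z)=\big(L(b-a),\,e^{-i\Lambda t}a\big)$, where
\[
\Phi(u,z):=\big(u,\ z-iK(u\varphi_1)\big)+\big(L(iS(uz)),\ -iK(uz)\big).
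\]

\medskip\noindent\emph{Step 2: Definition of $\Gamma$.} Let $0\le\ell\le k$. The product $(u,z)\mapsto uz$ is bounded from $U_\ell\times Z_\ell$ to $H^\ell_0((0,T),\Hs{\sigma})$. By Propositions \ref{prop:smoothing} and \ref{prop:bilinear}, the second term of $\Phi$ is thus a continuous quadratic map from the real Banach space $U_\ell\times Z_\ell$ to itself. The first term is a linear isomorphism of this space, with inverse $(u,z)\mapsto(u,z+iK(u\varphi_1))$. By the inverse mapping theorem, $\Phi$ is a smooth diffeomorphism between two neighborhoods of $0$ in $U_\ell\times Z_\ell$.

The map $(a,b)\mapsto(L(b-a),e^{-i\Lambda t}a)$ is $\R$-linear and bounded from $\Hs{\sigma+2\ell}\times\Hs{\sigma+2\ell}$ to $U_\ell\times Z_\ell$. So, for $(a,b)$ small in this space, \eqref{eq:z} and \eqref{eq:u} have a solution $(u,z)\in U_\ell\times Z_\ell$ which depends smoothly on $(a,b)$ and vanishes at $(0,0)$. For $\delta$ small, this solution does not depend on $\ell$, because $U_\ell\times Z_\ell$ embeds continuously in $U_0\times Z_0$, where $\Phi$ is injective near $0$. We set $\Gamma(\psi_0,\psi_f):=u$. This map has the announced regularity, and (ii) holds since $u\in U_\ell$.

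\medskip\noindent\emph{Step 3: The target is reached.} By \eqref{eq:u} and \eqref{eq:L}, we have $iS(u\varphi_1)=Q(b-a-iS(uz))$. Applying $Q$ to \eqref{eq:final} gives $Q(e^{iAT}\psi(T)-\varphi_1)=Qb$. Since $Q\PJ=Q$, this is $Qe^{iAT}(\psi(T)-\psi_f)=0$.

If $1\notin J$, it means that $\PJ\psi(T)=\psi_f$. If $1\in J$, it means that $\PJ\psi(T)-\psi_f\in\R\,\psi_1(T)$. If in addition $\PJ\psi(T)$ and $\psi_f$ have the same norm, the numbers $\re\langle\PJ\psi(T),\psi_1(T)\rangle$ and $\re\langle\psi_f,\psi_1(T)\rangle$ have the same square. For $\delta$ small, both are close to $1$, so they are equal and $\PJ\psi(T)=\psi_f$. This proves (i).

\medskip\noindent\emph{Step 4: Simultaneous estimates.} Let $-(\ell+1)\le m\le\ell$. By \eqref{eq:u}, \eqref{eq:L} and Proposition \ref{prop:bilinear},
\[
\|u\|_{H^m_0}\le C\big(\|a\|_{\sigma+2m}+\|b\|_{\sigma+2m}\big)+C\|z\|_{Z_\ell}\|u\|_{H^m_0}.
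\]
For $\delta$ small, $C\|z\|_{Z_\ell}\le1/2$ on $\Omega^\ell_\delta$, and the last term, which is finite, is absorbed by the left-hand side. Since $e^{iAT}$ preserves every norm $\|\cdot\|_s$, this is (iii). \qed

\begin{thebibliography}{99}

\bibitem{B05} K.~Beauchard. Local controllability of a 1-D Schrödinger equation. \emph{J. Math. Pures Appl.} 84 (2005), 851--956.

\bibitem{BL10} K.~Beauchard and C.~Laurent. Local controllability of 1D linear and nonlinear Schrödinger equations with bilinear control. \emph{J. Math. Pures Appl.} 94 (2010), 520--554.

\bibitem{Bou21} M.~Bournissou. Local controllability of the bilinear 1D Schrödinger equation with simultaneous estimates. arXiv:2107.08817, 2021.

\bibitem{CMV17} P.~Cannarsa, P.~Martinez and J.~Vancostenoble. Precise estimates for biorthogonal families under asymptotic gap conditions. arXiv:1706.02435, 2017.

\bibitem{EZ10} S.~Ervedoza and E.~Zuazua. A systematic method for building smooth controls for smooth data. \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1375--1401.

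\bibitem{FI96} A.~V.~Fursikov and O.~Yu.~Imanuvilov. \emph{Controllability of evolution equations}. Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{G24} T.~Gherdaoui. Small-time local controllability of the multi-input bilinear Schrödinger equation thanks to a quadratic term. arXiv:2407.07446, 2024.

\bibitem{H89} A.~Haraux. Séries lacunaires et contrôle semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.} 68 (1989), 457--465.

\bibitem{HR83} L.~F.~Ho and D.~L.~Russell. Admissible input elements for systems in Hilbert space and a Carleson measure criterion. \emph{SIAM J. Control Optim.} 21 (1983), 614--640.

\bibitem{LK71} W.~A.~J.~Luxemburg and J.~Korevaar. Entire functions and Müntz--Szász type approximation. \emph{Trans. Amer. Math. Soc.} 157 (1971), 23--37.

\bibitem{N26} V.~Nersesyan. Small-time global exact controllability of nonlinear Schrödinger equations on the circle with bilinear controls. arXiv:2611.29575, 2026.

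\bibitem{TT07} G.~Tenenbaum and M.~Tucsnak. New blow-up rates for fast controls of Schrödinger and heat equations. \emph{J. Differential Equations} 243 (2007), 70--100.

\end{thebibliography}

\end{document}
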